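# Optimal reconstruction of Bergman functions from random point configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bufetov and Qiu asked how to recover all Bergman functions simultaneously from their values on the zeros of the hyperbolic Gaussian analytic function. Their Patterson–Sullivan averages are uniform on weighted spaces logarithmically close to the Hardy space, but not on the Bergman space. We give a closed formula that recovers the Bergman space and a larger class whose growth condition is sharp. In every dimension we show that the optimal mean-square error from a determinantal sample in a hyperbolic ball of radius $R$ has order exactly $1/R$. We compute the exact error and the uniqueness threshold for a class of invariant processes that includes the Poisson process. Finally, we recover harmonic functions of small power growth with positive weights.

## 1. Introduction

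### 1.1 Notation

Let $\mathbb B\subset\mathbb C^d$ be the unit ball and $v$ its normalized volume. Put $\delta(z)=1-|z|^2$, and let $d\mu=\delta^{-d-1}dv$ be the invariant measure. Write $|z|_h=\log\frac{1+|z|}{1-|z|}$. Let $B(z,r)$ be the corresponding hyperbolic ball and $B_r=B(0,r)$. Then
$$e^{-|z|_h}\le\delta(z)\le4e^{-|z|_h},\qquad \mu(B_r)\lesssim e^{dr}.$$

For $s>d$ let $m_s=\delta^s\mu$. Let $H_s$ be the space of holomorphic functions in $L^2(m_s)$, with norm $\|\cdot\|_s$. Thus $H_{d+1}$ is the Bergman space $A^2$. The reproducing kernel of $H_s$ is
$$K_s(z,w)=\frac{c_s}{(1-\langle z,w\rangle)^{s}},\qquad c_s=\frac{(s-1)\cdots(s-d)}{d!}.$$
The homogeneous expansion $f=\sum f_n$ is orthogonal. Locally uniformly in $s$,
$$\|f_n\|_s^2\asymp (n+1)^{d-s}\int_{|\zeta|=1}|f_n|^2. \tag{1.1}$$

For $Y\subset\mathbb B$, let $K_s^Y$ be the kernel of the subspace $H_s(Y)$ of functions vanishing on $Y$. Then $K_s^Y(z,z)$ is the smallest possible worst-case squared error in recovering $f(z)$ from $f|_Y$ when $\|f\|_s\le1$. Indeed, the interpolant of minimal norm attains this error, and no method can distinguish $f$ from $-f$ when $f\in H_s(Y)$.

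For $\sigma>d$, let $X_\sigma$ be the determinantal process with kernel $K_\sigma$ on $(\mathbb B,m_\sigma)$. It is $\operatorname{Aut}(\mathbb B)$-invariant and has intensity $c_\sigma\mu$. For $d=1$, Peres and Virág [PV] proved that $X_2$ is the zero set of
$$g(z)=\sum_{n\ge0}g_nz^n,$$
where the $g_n$ are independent standard complex Gaussians.

Finally, put
$$\mathcal O_\sigma=\Big\{f\text{ holomorphic}:\ \int_{B_R}|f|^2dm_\sigma=o(R)\Big\}\supsetneq H_\sigma .$$
For $f\in\mathcal O_\sigma$,
$$\varepsilon\|f\|_{\sigma+\varepsilon}^2\le4^\varepsilon\varepsilon^2\int_0^\infty e^{-\varepsilon R}\int_{B_R}|f|^2dm_\sigma\,dR\longrightarrow0\qquad(\varepsilon\downarrow0). \tag{1.2}$$

### 1.2 Previous results

Almost surely $X_\sigma$ is a uniqueness set for $H_\sigma$, by Bufetov, Qiu and Shamov [BQS]. For the zeros of $g$, Lyons and Zhai [LZ] prove uniqueness also in fixed weighted Bergman spaces that do not contain $g$. Uniqueness gives a Gram–Schmidt expansion in $H_\sigma$, but no closed formula and no rate.

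Bufetov and Qiu [BQ1] reconstruct $f(z)$ by averaging $f$ over the configuration with the weights $e^{-s\operatorname{dist}(z,x)}$. In the disc, their main theorem applies to each fixed reproducing kernel Hilbert space of harmonic functions whose kernel satisfies
$$\int K(w,w)\,\delta(w)^\alpha\,dv(w)=o(\alpha^{-2})\qquad(\alpha\downarrow0). \tag{1.3}$$
They also treat Poisson integrals of $L^2(\nu)$ for each fixed boundary measure $\nu$, and they give analogues in real and complex hyperbolic spaces.

The strongest results I know are in their later paper [BQ2]. In the disc, reconstruction is uniform on the Bergman space with weight $W$ when $W\delta\log^2(4/\delta)\to\infty$ at the boundary. It fails to be uniform for the critical weight $\delta^{-1}\log^{-2}(4/\delta)$. On $A^2$, in every dimension, the uniform mean-square error of all compactly supported radial averages is bounded away from zero. Question A of [BQ2] asks how to recover all of $A^2$ simultaneously.

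### 1.3 New results

Our weights depend on the configuration, so the obstructions of [BQ2] do not apply to them.

In the disc, let $X$ be the zero set of $g$ and define the finite sum
$$\Lambda_Rf(z)=\sum_{x\in X\cap B_R}\Big(1-\frac{|x|_h}{R}\Big)\frac{g(z)}{g'(x)(z-x)}\,f(x).$$
The weights depend only on $X$, because $X$ determines $g$ up to a unimodular constant [PV, Theorem 6].

**Theorem 1 (closed formula).** *Let $d=1$. For a compact set $D\subset\mathbb B$, let $R_D$ be the least positive integer with $D\subset B_{R_D}$.*

*(a) Almost surely, for every $D$ there is $C=C(g,D)$ such that, for all holomorphic $f$ and all $R\ge R_D$,*
$$\sup_D|f-\Lambda_Rf|^2\le\frac CR\int_{B_{R+1}}|f|^2dv .$$
*In particular, $\Lambda_Rf\to f$ for all $f\in\mathcal O_2$ simultaneously, and uniformly on the unit ball of $A^2$.*

*(b) Almost surely $\int_{B_R}|g|^2dv=O(R)$. So no method works if $o(R)$ is replaced by $O(R)$ in the definition of $\mathcal O_2$.*

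*(c) Fix a reproducing kernel Hilbert space of holomorphic functions with $\int K(w,w)\delta(w)\,dv(w)<\infty$. Almost surely, for every $D$,*
$$\sup_{\|f\|\le1}\sup_D|f-\Lambda_Rf|=O(R^{-1/2}).$$

Part (a) answers Question A. For holomorphic functions, part (c) replaces (1.3) by mere finiteness of the integral at $\alpha=1$.

Now let $d\ge1$ and $\sigma>d$ be arbitrary. For a nonzero homogeneous polynomial $p$ of degree $n$, the ratio
$$\tau_n(r)=\|p\|_\sigma^{-2}\int_{\mathbb B\setminus B_r}|p|^2dm_\sigma$$
does not depend on $p$. For $A^2$ it equals $1-\tanh^{2n+2d}(r/2)$. Put
$$L_r(z,w)=c_\sigma\sum_{n\ge0}\binom{n+\sigma-1}{n}\frac{\langle z,w\rangle^n}{\tau_n(r)}.$$
With $Y=X_\sigma\cap B_r$ and $L_r[Y]=(L_r(x,y))_{x,y\in Y}$, define
$$I_rf(z)=\sum_{x,y\in Y}L_r(z,x)\,(L_r[Y]^{-1})_{xy}\,f(y),\qquad \mathcal C_N=\frac1N\sum_{r=1}^NI_r .$$

**Theorem 2 (optimal rate in every dimension).** *Let $a=\sigma-d$.*

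*(a) There are random variables $\Theta_N\ge0$, with $\sup_N\mathbb E\Theta_N<\infty$ and $\Theta_N=O(\log^2N)$ almost surely, such that for all compact $D$, all $N\geq 1$ and all holomorphic $f$,*
$$\sup_D|f-\mathcal C_Nf|^2\le C_D\,\frac{\Theta_N}{N}\,\|f\|^2_{\sigma+a/N}.$$
*In particular,*
$$\mathbb E\sup_{\|f\|_\sigma\le1}\sup_D|f-\mathcal C_Nf|^2=O(1/N).$$
*Almost surely, $\mathcal C_Nf\to f$ for all $f\in H_\sigma$. Along a subsequence depending only on $X_\sigma$, this holds for all $f\in\mathcal O_\sigma$.*

*(b) No method, linear or not, has a better rate: $\mathbb E K_\sigma^{X_\sigma\cap B_N}(0,0)\asymp1/N$.*

Call a simple point process $X$ on $\mathbb B$ *homogeneous of intensity $\lambda\in(0,\infty)$* if its law is $\operatorname{Aut}(\mathbb B)$-invariant and
$$\mathbb E[\#(X\cap A);\Omega]=\lambda\mu(A)\mathbb P(\Omega)$$
for every invariant event $\Omega$. Call it *generic* if almost all its reduced Palm measures $\mathbb P^x$ are absolutely continuous with respect to one probability measure.

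The invariant Poisson processes and the processes $X_\sigma$ have both properties. They are homogeneous because the left side above is a constant multiple of $\mu(A)$, and the bound $\operatorname{Var}\#(X\cap B_R)\le\lambda\mu(B_R)$ identifies the constant. For a Poisson process, $\mathbb P^x=\mathbb P$. For $X_\sigma$, all reduced Palm measures are mutually absolutely continuous, by Bufetov, Fan and Qiu [BFQ].

**Theorem 3 (exact error and threshold).** *Let $X$ be homogeneous of intensity $\lambda$, and let $s>d$. Then*
$$\mathbb E K_s^X(z,z)\ge(c_s-\lambda)_+\,\delta(z)^{-s}.$$
*If $X$ is also generic, then:*

- *equality holds;*
- *$X$ is almost surely a uniqueness set for $H_s$ if $\lambda\ge c_s$, and almost surely is not if $\lambda<c_s$;*
- *if $c_\sigma=\lambda$, then almost surely there is a sequence $s_j\downarrow\sigma$, depending only on $X$, such that every $f\in\mathcal O_\sigma$ is the locally uniform limit of the minimal-norm interpolants of $f|_X$ in $H_{s_j}$.*

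For example, in every dimension, the Poisson process of intensity $\lambda\mu$ determines $A^2$ exactly when $\lambda\ge1$.

For the last result, let $M$ be a real, complex or quaternionic hyperbolic space with base point $o$. Harmonicity refers to the Laplace–Beltrami operator. Let $M_1(f,r)$ be the mean of $|f|$ on the sphere of radius $r$ about $o$, and put $[f]_\kappa=\sup_re^{-\kappa r}M_1(f,r)$.

**Theorem 4 (harmonic functions).** *Let $\lambda>0$, and let $X$ be a point process on $M$ such that*
$$\mathbb P(X\cap A=\emptyset)\le e^{-\lambda\operatorname{vol}A}$$
*for all bounded Borel sets $A$. There is $\kappa=\kappa(M,\lambda)>0$ such that, almost surely, for every $z\in M$ there is a probability measure $\nu_z$ on $X$ satisfying*
$$f(z)=\sum_{x\in X}\nu_z(x)f(x),\qquad \sum_{\operatorname{dist}(o,x)\ge R}\nu_z(x)|f(x)|\le C(X,z)\,e^{-\kappa R}[f]_\kappa$$
*for all $R\ge0$ and all harmonic $f$ with $[f]_\kappa<\infty$.*

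The hypothesis holds for Poisson processes of intensity at least $\lambda\operatorname{vol}$. It also holds for Hermitian determinantal processes of such intensity, since $\det(1-K_A)\le e^{-\operatorname{tr}K_A}$.

The class in Theorem 4 contains the Poisson integrals of all finite boundary measures at once. In the disc it contains the harmonic Bergman spaces with weight $\delta^\alpha$ for $-1<\alpha\le-1+2\kappa$, because their elements satisfy $M_1(f,r)^2\lesssim e^{(1+\alpha)r}$. It therefore contains every critical and supercritical weighted space of [BQ2].

I do not determine the best $\kappa$. The endpoint statement in Theorem 1(b) is proved only for the zeros of $g$.

**Sources of the methods.** Lagrange series in spaces of analytic functions are classical; see for instance [DK]. Kernel interpolation at finite determinantal samples is studied in [BBC], and the identity (3.4) below is closely related to the kernel martingale of [BQS]. Section 4 adapts the von Neumann dimension count used by Jones [J] for Fuchsian orbits, through the mass transport principle of [BS]. Section 6 adapts the discretization of Furstenberg and of Lyons and Sullivan [LS]; see also [BP].

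## 2. Proof of Theorem 1

The zeros of $g$ are almost surely simple. Put
$$S_rf(z)=\sum_{x\in X\cap B_r}\frac{g(z)f(x)}{g'(x)(z-x)},$$
so that $\Lambda_R=\frac1R\int_0^RS_r\,dr$. If $z\in B_r$ and $\partial B_r$ avoids $X$, the residue theorem gives
$$f(z)-S_rf(z)=\frac{g(z)}{2\pi i}\oint_{\partial B_r}\frac{f(\zeta)\,d\zeta}{g(\zeta)(\zeta-z)}. \tag{2.1}$$

For $\varphi\in\operatorname{Aut}(\mathbb B)$, the Gaussian function $(\varphi')^{1/2}g\circ\varphi$ has the same covariance as $g$. Hence the law of the field $\delta|g|^2$ is invariant. The same is true of
$$G=\frac1{\delta^{1/2}|g|},\qquad V(w)=\int_{B(w,1)}G\,d\mu .$$

**Lemma 2.1.** *$\mathbb EV(0)^3<\infty$.*

*Proof.* The Hardy functions vanishing at $z_1,\dots,z_{i-1}$ are the multiples of the corresponding Blaschke product. So, given $g(z_1),\dots,g(z_{i-1})$, the value $g(z_i)$ is Gaussian with variance
$$\delta(z_i)^{-1}\prod_{j<i}\Big|\frac{z_i-z_j}{1-\bar z_jz_i}\Big|^2 .$$
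A complex Gaussian $\xi$ with variance $t^2$ and any mean satisfies $\mathbb E|\xi|^{-1}\lesssim1/t$. Thus, for $z_1,z_2,z_3\in B_1$,
$$\mathbb E\prod_{i=1}^3G(z_i)\lesssim\frac1{|z_1-z_2|\,|z_1-z_3|\,|z_2-z_3|}.$$
The right side is integrable, because $(abc)^{-1}\le(ab)^{-3/2}+(bc)^{-3/2}+(ca)^{-3/2}$. ∎

**Lemma 2.2.** *Let $Z\ge0$ be a continuous field with invariant law and $\mathbb EZ(0)^p<\infty$ for some $p>1$. Then almost surely*
$$\sup_{R\ge1}\frac1R\int_{B_R}Z\delta\,d\mu<\infty .$$

*Proof.* In the coordinates $w=\tanh(r/2)e^{i\theta}$ we have $\delta\,d\mu\le dr\,d\theta/2\pi$. For fixed $\theta$, the process $r\mapsto Z(w)$ is stationary. By Wiener's $L^p$ maximal ergodic inequality, $\sup_RR^{-1}\int_0^RZ\,dr$ has finite expectation, independent of $\theta$. Integrate in $\theta$. ∎

**Part (b)** is Lemma 2.2 with $Z=\delta|g|^2$.

**Part (a).** Here constants may depend on $g$ and $D$. Put $F^2=\int_{B_{R+1}}|f|^2dv$. For $r\le R_D$ we have
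$$\sup_D|f-S_rf|\lesssim\sup_{B_{R_D}}|f|\lesssim F.$$
For $r\ge R_D$ and $z\in D$, the factor $|\zeta-z|^{-1}$ in (2.1) is bounded. Since $dr=2\,d|\zeta|/\delta(\zeta)$, we obtain
$$R\sup_D|f-\Lambda_Rf|\lesssim F+\int_{B_R}\frac{|f|}{|g|}\frac{dv}{\delta}=F+\int_{B_R}|f|\,\delta^{3/2}G\,d\mu .$$
Now $|f(\zeta)|\lesssim\int_{B(\zeta,1)}|f|\,d\mu$, and $\delta\asymp\delta(\zeta)$ on $B(\zeta,1)$. By Fubini and Cauchy–Schwarz, the last integral is
$$\lesssim\int_{B_{R+1}}|f|\,\delta^{3/2}V\,d\mu\le F\Big(\int_{B_{R+1}}V^2\delta\,d\mu\Big)^{1/2}\lesssim F\sqrt R .$$
The final step is Lemma 2.2 with $Z=V^2$ and $p=3/2$.

**Part (c).** Let $\xi,\eta$ be jointly circular standard complex Gaussians with $\mathbb E\xi\bar\eta=\gamma$, where $0<|\gamma|<1$. Put $t^2=1-|\gamma|^2$. The bound
$$\mathbb E\big[|\xi|^{-1}\mid\eta\big]\lesssim\min(t^{-1},|\gamma\eta|^{-1})$$
gives $\mathbb E|\xi\eta|^{-1}\lesssim\log(e/t)$. This justifies the use of Fubini's theorem below.

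Averaging over circles centred at $\gamma\eta$ gives
$$\mathbb E[\xi^{-1}\mid\eta]=\frac{1-e^{-|\gamma\eta|^2/t^2}}{\gamma\eta}.$$
Frullani's integral then yields
$$\mathbb E\frac1{\xi\bar\eta}=-\frac{\log(1-|\gamma|^2)}{\gamma}=\bar\gamma+O\big(|\gamma|^3\log(e/t)\big). \tag{2.2}$$

Fix $r\ge1$, and put $\rho=\tanh(r/2)$ and $\delta=1-\rho^2$. The stationary process $\xi(\theta)=\delta^{1/2}g(\rho e^{i\theta})$ has correlation $\gamma(\theta)=\delta/(1-\rho^2e^{i\theta})$. The Fourier coefficients of $\gamma$ are at most $\delta$. For $|\theta|\le\pi$ we have
$$|\gamma|\lesssim\min(1,\delta/|\theta|),\qquad t\gtrsim\min(1,|\theta|/\delta).$$
So the remainder in (2.2) has $L^1(d\theta)$ norm $O(\delta)$, and all Fourier coefficients of (2.2) are $O(\delta)$. For continuous $\phi$ this gives
$$\mathbb E\Big|\int\frac{\phi(\theta)\,d\theta}{g(\rho e^{i\theta})}\Big|^2\lesssim\delta^2\int|\phi|^2d\theta. \tag{2.3}$$

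Let $(e_j)$ be an orthonormal basis of the given space, and put
$$W_r(z)=\sum_j\Big|\oint_{\partial B_r}\frac{e_j(\zeta)\,d\zeta}{g(\zeta)(\zeta-z)}\Big|^2 .$$
For $r\ge R_D+1$, subharmonicity gives $\sup_DW_r\lesssim\int_{B_{R_D}}W_r\,dv$. Hence, by (2.3),
$$\mathbb E\int_{R_D+1}^\infty\sup_DW_r\,dr\lesssim\int K(w,w)\delta(w)\,dv(w)<\infty.$$
By (2.1), almost surely
$$\int_0^\infty\sup_{\|f\|\le1}\sup_D|f-S_rf|^2\,dr<\infty,$$
since the integrand is bounded for $r\le R_D+1$. Cauchy–Schwarz in $r$ finishes the proof. ∎

## 3. Proof of Theorem 2(a)

We show that the error of $I_r$ is concentrated on homogeneous degrees near $e^r$. Errors at different radii are then almost orthogonal.

In this section constants depend only on $d$ and $\sigma$. Fix $r\ge1$ and write
$$B=B_r,\quad Y=X_\sigma\cap B,\quad m=m_\sigma,\quad K=K_\sigma,\quad L=L_r .$$

### 3.1 The kernel $L$

Polar coordinates give
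$$\tau_n(r)\asymp(n+1)^a\int_0^{\cosh^{-2}(r/2)}(1-u)^{n+d-1}u^{a-1}du\asymp\min\big(1,(n+1)e^{-r}\big)^a. \tag{3.1}$$
Therefore, for $x\in B$,
$$L(x,x)\lesssim\delta(x)^{-\sigma}+e^{ar}\delta(x)^{-d}\lesssim e^{ar}\delta(x)^{-d}. \tag{3.2}$$

The kernel $L$ reproduces $H_\sigma$ for the equivalent norm
$$\|f\|_*^2=\int_{\mathbb B\setminus B}|f|^2dm.$$
Let $L^Y$ be the kernel of $H_\sigma(Y)$ for this norm. On $H_\sigma$, the operator $1-I_r$ is the $*$-orthogonal projection onto $H_\sigma(Y)$. Moreover,
$$I_rf=\sum_{x\in Y}f(x)\ell_x,\qquad \ell_x=\frac{L^{Y\setminus x}(\cdot,x)}{L^{Y\setminus x}(x,x)},$$
because $\ell_x$ is $*$-orthogonal to $H_\sigma(Y)$ and restricts on $Y$ to the indicator of $x$.

Let $K_B$ be the compression of $K$ to $L^2(B,m)$. Its nonzero eigenvalues are the numbers $1-\tau_n(r)<1$, with the monomials as eigenfunctions. Thus $K_B(1-K_B)^{-1}$ has kernel $L$. By Macchi's formula [M] (see also [GY]), the Janossy densities of $Y$ with respect to $m$ are proportional to $\det L[Y]$.

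Since $\det L[Y\cup x]=L^Y(x,x)\det L[Y]$, every measurable $F\ge0$ satisfies
$$\mathbb E\sum_{x\in Y}F(x,Y\setminus x)=\int_B\mathbb E\big[F(x,Y)L^Y(x,x)\big]dm(x). \tag{3.3}$$
Taking $F$ independent of $Y$ gives
$$\mathbb EL^Y(z,z)=K(z,z) \tag{3.4}$$
for almost every $z\in B$. The function $\mathbb EL^Y(z,w)$ is holomorphic in $(z,\bar w)$, because $|L^Y(z,w)|^2\le L(z,z)L(w,w)$. So (3.4) holds for all $z\in\mathbb B$.

### 3.2 The interpolation weights

Fix $z\in\mathbb B$ and put $u=L^Y(\cdot,z)$. By (3.4), $\mathbb E\|u\|_*^2=K(z,z)$. Define
$$\psi_x(w)=\Big(\frac{\delta(x)}{1-\langle w,x\rangle}\Big)^d,\qquad A(x)=\mathbb E\|\psi_xu\|_*^2 .$$
Then $\psi_x(x)=1$ and $|\psi_x|\le2^d$.

By the reproducing property of the Szegő kernel, the mean of $|\psi_x(w)|^2$ over the sphere $|x|=\rho$ is
$$(1-\rho^2)^{2d}(1-\rho^2|w|^2)^{-d}\le(1-\rho^2)^d.$$
Hence
$$\text{the mean of $A$ over $|x|=\rho$ is at most }(1-\rho^2)^dK(z,z). \tag{3.5}$$

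**Lemma 3.1.** *For deterministic nonnegative functions $F$ of one and two variables respectively,*
$$\mathbb E\sum_{x\in Y}|\ell_x(z)|^2F(x)\le\int_BAF\,dm,$$
$$\mathbb E\sum_{\substack{x,y\in Y\\x\ne y}}|\ell_x(z)|^2F(x,y)\lesssim\iint_{B^2}L(y,y)\big(A(x)+A(y)\big)F(x,y)\,dm\,dm .$$

*Proof.* By (3.3), the first sum has density $\mathbb E[|u(x)|^2/L^Y(x,x)]$. Since $\psi_xu\in H_\sigma(Y)$,
$$|u(x)|^2=|(\psi_xu)(x)|^2\le L^Y(x,x)\|\psi_xu\|_*^2 .$$
This proves the first bound.

By (3.3) applied twice, the second sum has density $\mathbb E[L^Y(y,y)|q(z)|^2]$, where
$$q=\frac{L^{Y\cup y}(\cdot,x)}{L^{Y\cup y}(x,x)^{1/2}} .$$
The function $q$ is a unit vector in $H_\sigma(Y)$ orthogonal to $H_\sigma(Y\cup\{x,y\})$. The latter space contains $(1-\psi_x)(1-\psi_y)u$. Hence
$$|q(z)|=|\langle q,u\rangle_*|=|\langle q,(\psi_x+\psi_y-\psi_x\psi_y)u\rangle_*|\lesssim\|\psi_xu\|_*+\|\psi_yu\|_* .$$
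Finally, use the deterministic bound $L^Y(y,y)\le L(y,y)$. ∎

Let $\mathcal N_r(z)$ be the norm of the functional $f\mapsto f(z)-I_rf(z)$ on the larger space $H_{2\sigma}$.

**Lemma 3.2.** *$\mathbb E\mathcal N_r(z)^2\lesssim e^{\sigma r}\delta(z)^{-2\sigma}$.*

*Proof.* Expressing the functional through the kernel $K_{2\sigma}$ gives
$$\mathcal N_r(z)^2\lesssim\delta(z)^{-2\sigma}+\sum_{x,y\in Y}\frac{|\ell_x(z)||\ell_y(z)|}{|1-\langle x,y\rangle|^{2\sigma}} .$$
By Lemma 3.1 and (3.5), the diagonal terms have total expectation at most
$$K(z,z)\int_B\delta^{d-\sigma}d\mu\lesssim K(z,z)e^{\sigma r}.$$

For $x\ne y$ use
$$2|\ell_x||\ell_y|\le|\ell_x|^2\Big(\frac{\delta(y)}{\delta(x)}\Big)^{d/2}+|\ell_y|^2\Big(\frac{\delta(x)}{\delta(y)}\Big)^{d/2}.$$
By Lemma 3.1, (3.2) and symmetry, the off-diagonal terms have total expectation
$$\lesssim e^{ar}\iint_{B^2}\frac{A(x)\,\delta(x)^{-d/2}\delta(y)^{-d/2}}{|1-\langle x,y\rangle|^{2\sigma}}\,dm(x)\,dm(y). \tag{3.6}$$
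After integration in $y$, the factor multiplying $A(x)$ is radial. So (3.5) allows us to replace $A(x)$ by $K(z,z)\delta(x)^d$.

The Forelli–Rudin estimate [R, Proposition 1.4.10] states that, for $t>-1$ and $c>0$,
$$\int_{\mathbb B}\frac{\delta(x)^t\,dv(x)}{|1-\langle x,y\rangle|^{d+1+t+c}}\asymp\delta(y)^{-c}.$$
Apply it with $t=\sigma-d/2-1$ and $c=\sigma-d/2$. Then (3.6) is
$$\lesssim K(z,z)e^{ar}\int_B\delta^{-\sigma}dm=K(z,z)e^{ar}\mu(B)\lesssim K(z,z)e^{\sigma r}.\qquad∎$$

### 3.3 Summation over radii

Split $f=f'+f''$, where $f'$ collects the degrees with $n+1\le e^r$. We have
$$|f'(z)-I_rf'(z)|^2\le L^Y(z,z)\|f'\|_*^2,\qquad |f''(z)-I_rf''(z)|^2\le\mathcal N_r(z)^2\|f''\|_{2\sigma}^2 .$$
Put
$$\Xi_r(z)=L^Y(z,z)+e^{-\sigma r}\mathcal N_r(z)^2.$$
Then $\mathbb E\Xi_r(z)\lesssim\delta(z)^{-2\sigma}$, by (3.4) and Lemma 3.2. By (3.1), (1.1) and $a<\sigma$,
$$|f(z)-I_rf(z)|^2\lesssim\Xi_r(z)\sum_ne^{-a|r-\log(n+1)|}\|f_n\|_\sigma^2 .$$

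For $l\ge0$,
$$\sum_{r=1}^Ne^{-a|r-l|}\lesssim\min(1,e^{-a(l-N)})\le e^ae^{-al/N}.$$
Cauchy–Schwarz in $r$ and (1.1) now give
$$|f(z)-\mathcal C_Nf(z)|^2\lesssim\frac1{N^2}\Big(\sum_{r=1}^N\Xi_r(z)\Big)\|f\|_{\sigma+a/N}^2 .$$

Integrate against $\delta^{2\sigma}dv$ and apply the sub-mean-value inequality to the holomorphic function $f-\mathcal C_Nf$. This proves the stated bound with
$$\Theta_N=\frac1N\sum_{r\le N}\Xi_r,\qquad\Xi_r=\int\Xi_r(z)\delta(z)^{2\sigma}dv(z).$$
Since $\mathbb E\Xi_r\lesssim1$, the series $\sum_r\Xi_r/(r\log^2(r+1))$ converges almost surely. So $\Theta_N=O(\log^2N)$.

By Fatou's lemma, $\Theta_N$ is almost surely bounded along a subsequence. Along that subsequence, (1.2) gives convergence for every $f\in\mathcal O_\sigma$. ∎

## 4. Proof of Theorem 3

Let $k_x=K_s(\cdot,x)/K_s(x,x)^{1/2}$, so that
$$c_s\int|\langle f,k_z\rangle|^2d\mu(z)=\|f\|_s^2.$$
Define $Tf=(\langle f,k_x\rangle)_{x\in X}$ on those $f\in H_s$ for which $Tf\in\ell^2(X)$. This operator is closed, and its kernel is $H_s(X)$. Almost surely its domain contains the polynomials, because $\mathbb E\sum_{x\in X}\delta(x)^s<\infty$.

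In the polar decomposition $T=U|T|$, the partial isometry $U$ maps $H_s(X)^\perp$ onto $\overline{\operatorname{ran}T}$. For $z\in\mathbb B$ and $x\in X$ put
$$t_X(z,x)=c_s|(Uk_z)(x)|^2.$$
Then
$$\sum_{x\in X}t_X(z,x)=c_s-\delta(z)^sK_s^X(z,z),\qquad \int t_X(z,x)\,d\mu(z)=\|U^*\mathbf 1_x\|^2\le1. \tag{4.1}$$
The last inequality is an equality if $\mathbf 1_x\in\operatorname{ran}T$.

The function $t_X$ is measurable in $X$. Indeed, let $T_n$ be the bounded operator defined in the same way from $X\cap B_n$. Monotone convergence of quadratic forms gives
$$(Uk_z)(x)=\lim_{\eta\downarrow0}\lim_{n\to\infty}\langle(\eta+T_n^*T_n)^{-1/2}k_z,k_x\rangle .$$
Each $\varphi\in\operatorname{Aut}(\mathbb B)$ induces a unitary of $H_s$ that sends $k_x$ to a unimodular multiple of $k_{\varphi x}$. Uniqueness of the polar decomposition gives
$$t_{\varphi X}(\varphi z,\varphi x)=t_X(z,x).$$

**Mass transport.** For an invariant event $\Omega$, define a measure on $\mathbb B^2$ by
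$$\mathcal M(A\times A')=\mathbb E\Big[\int_A\sum_{x\in X\cap A'}t_X(z,x)\,d\mu(z);\ \Omega\Big].$$
It is invariant under the diagonal action. By (4.1), its marginals are $\alpha\mu$ and $\beta\mu$, where
$$\alpha=c_s\mathbb P(\Omega)-\mathbb E[K_s^X(0,0);\Omega],\qquad\beta\le\lambda\mathbb P(\Omega).$$
For every $q\in\mathbb B$, some automorphism interchanges $0$ and $q$. Hence
$$\mathcal M(B_1\times B(q,1))=\mathcal M(B(q,1)\times B_1).$$
Integrating in $d\mu(q)$ gives $\alpha\mu(B_1)^2=\beta\mu(B_1)^2$. Therefore
$$\mathbb E[K_s^X(0,0);\Omega]\ge(c_s-\lambda)\mathbb P(\Omega). \tag{4.2}$$
Equality holds if, almost surely on $\Omega$, every $\mathbf 1_x$ lies in $\operatorname{ran}T$.

The law of $\delta(z)^sK_s^X(z,z)$ does not depend on $z$. So (4.2) proves the first assertion.

**The generic case.** Suppose $\mathbb P^x\ll\mathbb Q$ for almost every $x$. Let
$$\mathcal E=\{(x,Y):H_s(Y)\ne0,\ K_s^Y(x,x)=0\}.$$
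For fixed $Y$, the section of $\mathcal E$ is empty or lies in the zero set of a nonzero holomorphic function. Thus $(\mu\otimes\mathbb Q)(\mathcal E)=0$. By Campbell's formula, almost surely no $x\in X$ has $(x,X\setminus x)\in\mathcal E$.

Let $\Omega_0=\{H_s(X)\ne0\}$, an invariant event. On $\Omega_0$ we have $H_s(X\setminus x)\ne0$ for every $x\in X$. So some function in $H_s$ vanishes on $X\setminus x$ but not at $x$. This means that $\mathbf 1_x\in\operatorname{ran}T$. Equality in (4.2) gives
$$\mathbb EK_s^X(0,0)=(c_s-\lambda)\mathbb P(\Omega_0).$$

If $\mathbb P(\Omega_0)>0$, the left side is positive by invariance, so $c_s>\lambda$. If $\mathbb P(\Omega_0^c)>0$, then (4.2) applied to $\Omega_0^c$ gives $c_s\le\lambda$. This proves the threshold and the exact formula.

Finally, let $c_\sigma=\lambda$ and $s=\sigma+1/n$. The minimal-norm interpolant $P_sf$ satisfies
$$|f(z)-P_sf(z)|^2\le K_s^X(z,z)\|f\|_s^2.$$
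The variables $n\int K_s^X(z,z)\delta(z)^sdv(z)$ have means $n(c_s-c_\sigma)=O(1)$. By Fatou's lemma they are almost surely bounded along a subsequence. Now apply (1.2) and the sub-mean-value inequality. ∎

## 5. Proof of Theorem 2(b)

The upper bound follows from part (a). For the lower bound we transfer the inequality of Theorem 3 to a finite window, using a Bernstein-type inequality.

**Lemma 5.1.** *Let $p_k=\sum_{j=1}^nb_j\lambda_j^k$ with $|\lambda_j|\le\rho<1$, and put $\eta=(1-\rho)/(2n)$. Then*
$$\sum_{k\ge0}(1+\eta)^{2k}|p_k|^2\le e^{12}\sum_{k\ge0}|p_k|^2 .$$

*Proof.* Let $p(t)=\sum_kp_kt^k=\sum_jb_j/(1-\lambda_jt)$. The function
$$p(t)\prod_j\frac{1-\lambda_jt}{t-\bar\lambda_j}$$
is holomorphic and bounded on $|t|\ge1$, and it has modulus $|p|$ on $|t|=1$. Its mean square on $|t|=1+\eta$ is therefore at most $\sum|p_k|^2$.

On that circle $|1-\lambda_jt|\ge(1-|\lambda_j|)/2$. Hence
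$$\Big|\frac{t-\bar\lambda_j}{1-\lambda_jt}\Big|^2=1+\frac{(|t|^2-1)(1-|\lambda_j|^2)}{|1-\lambda_jt|^2}\le1+\frac{24\eta}{1-\rho}=1+\frac{12}n .$$
Multiply these bounds and apply Parseval's identity. ∎

Let $X=X_\sigma$, $Y=X\cap B_N$ and $n=\#Y+1$. Almost surely $0\notin Y$, and we can write
$$h=K_\sigma^Y(\cdot,0)=\sum_{x\in Y\cup\{0\}}b_xK_\sigma(\cdot,x),\qquad b_0=1 .$$
Put $p_k(\zeta)=\sum_xb_x\langle\zeta,x\rangle^k$. By (1.1), the homogeneous parts of $h$ satisfy
$$\|h_k\|_\sigma^2\asymp(k+1)^\beta\int_{|\zeta|=1}|p_k|^2,\qquad\beta=\sigma+d-2>0 .$$
Apply Lemma 5.1 for each $\zeta$, with $\rho=\tanh(N/2)\le1-e^{-N}$. Since $(k+1)^{\beta+1}\lesssim\eta^{-\beta-1}(1+\eta)^{2k}$, we get
$$\sum_k(k+1)\|h_k\|_\sigma^2\lesssim(ne^N)^{\beta+1}\|h\|_\sigma^2. \tag{5.1}$$

Let $s=\sigma+1/N$. If $f\in H_s(X)$, then
$$f(0)=\sum_x\bar b_xf(x)=\sum_k\langle f_k,h_k\rangle_\sigma.$$
Use Cauchy–Schwarz and (1.1), followed by Hölder's inequality and (5.1). This gives
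$$K_s^X(0,0)\lesssim\sum_k(k+1)^{1/N}\|h_k\|_\sigma^2\lesssim(ne^N)^{(\beta+1)/N}K_\sigma^Y(0,0).$$

The factor $(ne^N)^{(\beta+1)/N}$ is bounded when $n\le e^{(d+1)N}$. The complementary event has probability $O(e^{-N})$ by Markov's inequality, and $K_s^X(0,0)\le c_s$ always. By the inequality of Theorem 3,
$$\frac1N\lesssim c_s-c_\sigma\le\mathbb EK_s^X(0,0)\lesssim\mathbb EK_\sigma^Y(0,0)+e^{-N}.$$
This proves the lower bound for large $N$. Monotonicity in $N$ gives it for all $N$. ∎

## 6. Proof of Theorem 4

A ball of radius $\rho\ge1$ in $M$ has volume $V(\rho)\asymp e^{h\rho}$ for some $h>0$. Choose $\rho$ so large that, with $l=2\rho$,
$$2e^{-\lambda V(\rho)/2}\le e^{-(h+4)l}. \tag{6.1}$$

By Harnack's inequality and homogeneity, there is $\theta\in(0,1)$ such that
$$\theta u(y)\le u(x)\le\theta^{-1}u(y)$$
whenever $x\in B(y,\rho)$ and $u\ge0$ is harmonic on $B(y,2\rho)$. Choose $\kappa\in(0,1]$ with $(1-\theta^2)^{1/2}\le e^{-2\kappa l}$.

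**Construction of $\nu_z$.** Let $S_n$ be the sphere of radius $nl$ about $o$. Let $\omega_n(y,\cdot)$ be harmonic measure on $S_n$, seen from an interior point $y$. The measure $\omega_n(o,\cdot)$ is uniform.

Call $y$ *good* if $B(y,\rho)$ meets $X$. In that case choose a point $x(y)\in X\cap B(y,\rho)$ measurably. For $y\in S_n$ put
$$Q_n(y,\cdot)=\omega_{n+1}(y,\cdot)-\theta\,\mathbf 1_{\rm good}(y)\,\omega_{n+1}(x(y),\cdot).$$
By the choice of $\theta$,
$$0\le Q_n(y,\cdot)\le\big(1-\theta^2\mathbf 1_{\rm good}(y)\big)\,\omega_{n+1}(y,\cdot). \tag{6.2}$$
Every harmonic $f$ satisfies
$$f(y)=\theta\mathbf 1_{\rm good}(y)f(x(y))+\int f\,dQ_n(y,\cdot).$$

Given $z$, choose $n_0\geq 1$ with $z\in B(o,n_0l)$. Define positive measures $\eta_n$ on $S_n$ by
$$\eta_{n_0}=\omega_{n_0}(z,\cdot),\qquad \eta_{n+1}=\eta_nQ_n.$$
By induction,
$$f(z)=\theta\sum_{n=n_0}^{N-1}\int_{\rm good}f(x(y))\,d\eta_n(y)+\int f\,d\eta_N. \tag{6.3}$$
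Set
$$\nu_z(x)=\theta\sum_{n\ge n_0}\eta_n\{y\text{ good}:x(y)=x\}.$$

**Most paths meet many good points.** Let $(Y_n)_{n\ge1}$ be the Markov chain with $Y_1$ uniform on $S_1$ and transitions $\omega_{n+1}$. Then each $Y_n$ is uniform on $S_n$. Write $\mathbf P$ and $\mathbf E$ for its law and expectation, with $X$ fixed.

Let $G_n$ be the number of good points among $Y_1,\dots,Y_n$, and put $\beta_n(X)=\mathbf P(G_n\le n/2)$.

For any path, the balls $B(Y_k,\rho)$ are disjoint. The hypothesis on $X$, a union bound over subsets of $\{1,\dots,n\}$, and (6.1) give
$$\mathbb E\beta_n\le2^ne^{-\lambda V(\rho)n/2}\le e^{-(h+4)ln}.$$
So almost surely $\beta_n\le C(X)e^{-(h+3)ln}$ for all $n$. This event depends on neither $z$ nor $f$, and we work on it from now on.

Harnack's inequality gives $\eta_{n_0}\le C_z\,\omega_{n_0}(o,\cdot)$. By (6.2), for $F\ge0$ and $n\ge n_0$,
$$\begin{aligned}\int F\,d\eta_{n+1}&\lesssim\mathbf E\big[(1-\theta^2)^{G_n}F(Y_{n+1})\big]\\&\lesssim e^{-2\kappa ln}M_1\big(F,(n+1)l\big)+e^{-(h+3)ln}\sup_{S_{n+1}}F.\end{aligned} \tag{6.4}$$
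The constants depend on $X$ and $z$, but not on $F$ or $n$.

**Conclusion.** Let $f$ be harmonic with $[f]_\kappa\le1$, and take $F(y)=\sup_{B(y,\rho)}|f|$. The mean value property gives
$$F(y)\lesssim\int_{B(y,\rho+1)}|f|.$$
Averaging this inequality over the isometries fixing $o$ gives $M_1(F,r)\lesssim e^{\kappa r}$. Enlarging the ball to one centred at $o$ gives $\sup_{S_n}F\lesssim e^{(h+1)ln}$. Thus (6.4) yields
$$\int F\,d\eta_n\lesssim e^{-\kappa ln}.$$

So the remainder in (6.3) tends to zero, and the series converges absolutely. Hence $f(z)=\sum_x\nu_z(x)f(x)$. Taking $f=1$ shows that $\nu_z$ is a probability measure.

A point at distance at least $R$ from $o$ receives mass only at stages $n$ with $nl+\rho\ge R$. Summing over those stages gives the tail bound. ∎
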